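# Finite-time blowup for the periodic dissipative generalized Constantin–Lax–Majda equation for all 0 ≤ a < 1 and 0 ≤ σ ≤ 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Silantyev, Lushnikov, Siegel and Ambrose used exact pole solutions to prove blowup for the periodic generalized Constantin–Lax–Majda equation with dissipation $\nu\Lambda^\sigma$ at the four parameter pairs $(a,\sigma)\in\{0,\frac12\}\times\{0,1\}$. We prove blowup for every $0\le a<1$ and $0\le\sigma\le2$, including ordinary viscosity. It occurs for every smooth odd datum with $-\omega_0\ge A\sin x$ on $(0,\pi)$ and $A/\nu$ large. The statement fails at $a=1$. We also show that, for $0\le a<1$, data of arbitrarily small $L^2$ norm can blow up if and only if $\sigma<1/2$.

## 1. Introduction

On the circle $\mathbb R/2\pi\mathbb Z$ we consider the equation of [9, 10] with dissipation,

$$\omega_t+au\omega_x=u_x\omega-\nu\Lambda^\sigma\omega,\qquad u_x=H\omega,\qquad \nu>0. \tag{1.1}$$

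Here $H$ is the Hilbert transform, $\Lambda=H\partial_x$, and $u$ has mean zero. Smooth data have a unique smooth solution on a maximal interval $[0,T_*)$, and $\|\omega\|_\infty$ is unbounded if $T_*<\infty$. This is the standard local theory of [9] and [6, §3]. The dissipation has a favourable sign in each Sobolev estimate.

### Previous results

- Silantyev, Lushnikov, Siegel and Ambrose [1] proved blowup within finite-dimensional families of pole solutions for $(a,\sigma)\in\{0,\frac12\}\times\{0,1\}$. For $\sigma=0$ their data can be arbitrarily small in $L^2$. Small $L^2$ data are global for $\sigma>1$ [2].
- For $a=0$, Sakajo [3] proved periodic blowup for small viscosity and dissipation of arbitrary order, under a sign condition on the Fourier coefficients.
- On the line, blowup is known for $a=0$, $\sigma=2$ (Schochet [4]), for $a$ near $1/2$, $\sigma=2$ (Chen [5]), and for $a=-1$, $\sigma<1/2$ (Li and Rodrigo [14]).
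- For $\nu=0$, Hou, Qin and Song [6] proved periodic blowup for all $0<a<1$. Huang and Li [7] proved blowup on the line for all $a\le1$.
- For $\sigma=2$ on the line, Lushnikov, Siegel, Silantyev and Ambrose [8] observe blowup numerically for $0\le a\le1$. For $0<a<0.386\ldots$ they find that viscosity remains a leading-order term up to the singular time.

### New results

**Theorem 1.** Let $0\le a<1$ and $0\le\sigma\le2$. There is a constant $C_*=C_*(a,\sigma)$ such that, if $\omega_0$ is smooth and odd and

$$-\omega_0(x)\ge A\sin x\quad(0<x<\pi),\qquad A\ge C_*\nu,$$

then $T_*\le C_*/A$.

The conclusion fails at $a=1$, where $-Ae^{-\nu t}\sin x$ is a global solution. For $\omega_0=-A\sin x$, local existence shows that the order $1/A$ is optimal.

**Theorem 2.**

(i) Let $0\le a<1$, $1\le q<\infty$ and $0\le\sigma<1/q$. Then there are smooth data of arbitrarily small $L^q$ norm with $T_*<\infty$.

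(ii) Let $a\in\mathbb R$ and $\sigma\ge1/2$. There is $c_a>0$ such that every smooth datum with mean $\bar\omega$ and $\|\omega_0-\bar\omega\|_2\le c_a\nu$ gives a global smooth solution.

To my knowledge, dissipative blowup with $0\le a<1$ had previously been proved only at $a=0$ and near $a=1/2$. Theorem 1 overlaps with [3] at $a=0$ and, after a change of time variable, with [6] at $\sigma=0$. We do not identify the blowup profile.

### Method

The starting point is the observation of Hou, Qin and Song [6] that $(-\omega)^{-a}dx$ is transported when $\nu=0$. Dissipation destroys this conservation law near $x=0$, where $\omega$ vanishes. We cut off the density at scales chosen by the solution and compensate for the cutoff with a correction term (§§4–5). For $\sigma>1$ an error remains from concentration at small scales. Such concentration increases a cumulative mass, and we use this gain to absorb the error (§6).

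We also borrow the idea of dominating a nonlocal term by fractional dissipation at a contact point [11], the convexity inequality of [12], and the use of cumulative mass from chemotaxis [13]. All the estimates needed are proved below.

## 2. Preliminaries

Rescaling $t$ and $\omega$, we take $\nu=1$. For odd data, $w=-\omega$ and $u$ are odd, and

$$w_t+auw_x=u_xw-\Lambda^\sigma w,\qquad u=\Lambda^{-1}w.$$

Unspecified integrals are over $(0,\pi)$. Positive constants $c,C$ depend only on $a$ and $\sigma$.

**The velocity.** We have $u(x)=\int G(x,y)w(y)\,dy$, where

$$G=\frac1\pi\log\left|\frac{\sin\frac{x+y}2}{\sin\frac{x-y}2}\right|,\qquad G_x=\frac1\pi\,\frac{\sin y}{\cos x-\cos y}.$$

Let $\tau$ be the ratio of the smaller to the larger of $\tan\frac x2$ and $\tan\frac y2$. Then $G=\frac2\pi\operatorname{artanh}\tau$ and $|G_x|\sin x=\frac2\pi\frac{\tau}{1-\tau^2}$. Hence

$$\frac2\pi\frac{\sin x\sin y}{\max(x,y)^2}\le G\le|G_x|\sin x,\qquad G_x>0\ \text{ for }x<y. \tag{2.1}$$

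For $w\ge0$ on $(0,\pi)$, put

$$U(r)=\int\frac{w(y)\sin y}{(r+y)^2}\,dy,\qquad B=\int w\sin y\,dy\asymp U(1),\qquad Z^2=\int_0^{1/8}uw\,dx.$$

The function $U$ is decreasing, and

$$\frac{u(x)}{\sin x}\ge cU(x)\ge cB,\qquad \|u\|_{L^2(r,2r)}\le Cr^{3/2}U(r)\quad(r\le\tfrac14). \tag{2.2}$$

The first bound follows from (2.1). For the second, use Minkowski's inequality, together with (2.1) when $y\notin[r/2,4r]$ and the square integrability of the logarithm otherwise.

**The dissipation.** For $0<\sigma<2$, let $k(z)=c_\sigma\sum_{n}|z+2\pi n|^{-1-\sigma}$ be the kernel of $\Lambda^\sigma$. For odd $f$,

$$\Lambda^\sigma f(x)=\mathrm{p.v.}\!\int(f(x)-f(y))K(x,y)\,dy+K_0(x)f(x). \tag{2.3}$$

Here $K=k(x-y)-k(x+y)$ and $K_0=2\int k(x+y)\,dy\le C(\sin x)^{-\sigma}$. Moreover,

$$c\,\frac{\sin x\sin y}{|x-y|^{1+\sigma}\sin^2\frac{x+y}2}\le K(x,y)\le\frac C{|x-y|^{1+\sigma}}. \tag{2.4}$$

For the lower bound, note that $k''\ge cz^{-3-\sigma}$ on $(0,\pi]$ and $k'(\pi)=0$. In the variable $v=\sin^2(z/2)$ this gives $-dk/dv\ge cv^{-(3+\sigma)/2}$. Integrate between $v_\pm=\sin^2\frac{x\pm y}2$ and use $v_+-v_-=\sin x\sin y$.

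If $f$ is smooth, odd and nonnegative on $(0,\pi)$, and $f/\sin$ vanishes at $x\in[0,\pi]$, then

$$-\frac{\Lambda^\sigma f(x)}{\sin x}=\int\frac{K(x,y)}{\sin x}f(y)\,dy\ge0. \tag{2.5}$$

At $x=0,\pi$ such quotients are read as limits. In that case $f$ has a triple zero, and (2.5) follows by integrating by parts in $\Lambda^\sigma f'(x)$.

**Positivity.** The smooth even function $h=w/\sin x$ satisfies

$$h_t+auh_x=(u_x-au\cot x)h-\frac{\Lambda^\sigma w}{\sin x}. \tag{2.6}$$

At a minimum of $h$, the last term including its sign is at least $-h$. This is immediate for $\sigma=0,2$. Otherwise apply (2.5) to $w-(\min h)\sin x$. Hence $\min h>0$ persists on $[0,T_*)$. All our blowup data have this property.

**Two identities.** The density $\rho=w^{-a}$ satisfies

$$\rho_t+a(u\rho)_x=aw^{-a-1}\Lambda^\sigma w. \tag{2.7}$$

If $\eta$ is smooth, odd and nonnegative on $(0,\pi)$, then

$$(\partial_t+au\partial_x)\int_0^x\eta w=(1+a)\int_0^x\eta wu_y+a\int_0^x\eta'uw-\int_0^x\eta\Lambda^\sigma w. \tag{2.8}$$

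In the first integral on the right, the values of $w$ on $(x,\pi)$ contribute nonnegatively, by (2.1). Symmetrizing the rest gives

$$\int_0^x\eta wu_y\ge\frac1{2\pi}\int_0^x\!\!\int_0^xw(y)w(z)\frac{\eta(y)\sin z-\eta(z)\sin y}{\cos y-\cos z}\,dy\,dz. \tag{2.9}$$

**Profiles.** For $0<r\le1$, put

$$\beta_r(x)=r^2\big(r^2+\sin^2\tfrac x2\big)^{-(3+\sigma)/2},\qquad b_r=\beta_r\sin x.$$

Then $b_1\le\sin x$ on $(0,\pi)$ and $\|b_r\|_q\le Cr^{1/q-\sigma}$. The following proposition therefore implies both Theorem 2(i) and the case $\sigma\le1$ of Theorem 1.

**Proposition 3.** Let $0\le a<1$, $0\le\sigma\le1$ and $0<\lambda\le1$. If $w_0\ge Ab_\lambda$ on $(0,\pi)$ with $A\ge C$, then $T_*\le C\lambda^\sigma/A$.

## 3. Two elementary cases

**The case $a=0$.** Write $w=\sum_{j\ge1}w_j\sin jx$ and

$$F(\lambda)=\sum_j w_je^{-j\lambda}=\frac1\pi\int\frac{w\sin y}{\cosh\lambda-\cos y}\,dy .$$

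As in [10], $f=u_x+iw=\sum w_je^{ijx}$ solves $f_t=f^2/2-\Lambda^\sigma f$. Thus $F_t=F^2/2-\Sigma$, where $\Sigma=\sum j^\sigma w_je^{-j\lambda}$.

For $\lambda=1$ and any $\sigma$, the bound $|w_j|\le jw_1$ gives $\Sigma\le CF$.

For $\lambda\le1$ and $\sigma\le1$ we have $\Sigma\le C\lambda^{-\sigma}F$. This is trivial for $\sigma=0$. For $\sigma=1$ it follows from $0\le-F'\le F\coth(\lambda/2)$. For $0<\sigma<1$, combine this derivative bound with

$$\Sigma=c\int_0^\infty\big(F(\lambda)-F(\lambda+z)\big)z^{-1-\sigma}dz.$$

In both situations $F_t\ge F^2/2-C\lambda^{-\sigma}F$, and initially $F\ge cA\lambda^{-\sigma}$. This proves Theorem 1 and Proposition 3 for $a=0$.

**Proof of Theorem 2(ii).** The mean is conserved and $\bar\omega H$ is skew-adjoint. With $v=\omega-\bar\omega$ and integrals over the circle,

$$\tfrac12\tfrac d{dt}\|v\|_2^2+\|\Lambda^{\sigma/2}v\|_2^2=(1+\tfrac a2)\!\int v^2Hv\le C_a\|v\|_2\|v\|_4^2,$$

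$$\tfrac12\tfrac d{dt}\|v_x\|_2^2+\|\Lambda^{\sigma/2}v_x\|_2^2=(1-\tfrac a2)\!\int v_x^2Hv+\int vv_xHv_x\le C_a\|v\|_2\|v_x\|_4^2.$$

For mean-zero $f$ we have $\|f\|_4\le C\|\Lambda^{1/4}f\|_2\le C\|\Lambda^{\sigma/2}f\|_2$. So if $\|v(0)\|_2$ is small, both $\|v\|_2$ and $\|v_x\|_2$ are nonincreasing. Then $\omega$ is bounded and the solution is global. ∎

### Conventions for the rest of the paper

From now on $0<a<1$. Fix $0<\gamma\le a(1-a)/4$, subject to one further restriction in §5.3. Put

$$\alpha=1+a\sigma-\gamma,\qquad\theta=1-a-\gamma,\qquad I_\lambda=[\tfrac\lambda4,\tfrac{3\lambda}4],\qquad I=I_1.$$

Jensen's inequality gives

$$\frac1\lambda\int_{I_\lambda}\rho\ge c\Big(\frac1\lambda\int_{I_\lambda}w\Big)^{-a}\ge cU(\lambda)^{-a}. \tag{3.1}$$

We work on an interval $[0,T]\subset[0,T_*)$ on which

$$\lambda^{\sigma-1}\int_{I_\lambda}w\,dx\ge L. \tag{H}$$

We choose $L=L(a,\sigma)$ large and then $A\gg L$. The constants $c,C$ do not depend on $L$, $A$, $\lambda$ or the solution. Hypothesis (H) holds strictly at $t=0$ and will be propagated by continuity. It implies $U(\lambda)\ge cL\lambda^{-\sigma}$.

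For $\sigma>1$ the main estimate is as follows.

**Proposition 4.** Let $1<\sigma\le2$ and $w_0\ge A\sin x$, and assume (H) with $\lambda=1$. There is a Lipschitz function $E$ on $[0,T]$ such that

$$E(0)\le CA^{-a},\qquad E\ge c\int_I\rho,\qquad \dot E\le-cBE-c\int_I\rho u+CZ^\theta\quad\text{a.e.}$$

## 4. The range 0 ≤ σ < 2

### 4.1. A lower barrier at each scale

In this subsection $0<\sigma<2$.

**Lemma 5.** On $[0,\pi]$ we have $|Hb_r|\le Cr^{-\sigma}$ and $|\Lambda^\sigma b_r|\le Cr^{-\sigma}b_r$.

*Proof.* On $[-\pi,\pi]$ we have $|\partial^jb_r|\le C_jr^2(r+|x|)^{-2-\sigma-j}$. An even dyadic partition of unity gives

$$b_r=\sum_R r^2R^{-2-\sigma}g_R,\qquad R=r,2r,4r,\ldots\le C.$$

Each $g_R$ is odd, periodic and supported in $|x|\le2R$, and $|\partial^jg_R|\le C_jR^{-j}$. Therefore

$$|Hg_R|\le C,\qquad|\partial_x\Lambda^\sigma g_R|\le CR^2(R+|x|)^{-3-\sigma}.$$

For $|x|>4R$ the second bound uses the vanishing mean of $g_R$ and the decay of $k''$.

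Summing in $R$ gives the first claim, and also $|\partial_x\Lambda^\sigma b_r|\le Cr^{2-\sigma}(r+x)^{-3-\sigma}$. The function $\Lambda^\sigma b_r$ vanishes at $0$ and $\pi$. Integrate from $0$ if $x\le r$, and from $\pi$ if $x>r$. ∎

Define

$$s(r,t)=\min_{0\le x\le\pi}\frac{h(x,t)}{\beta_r(x)}.$$

This function is positive and locally Lipschitz. Since $-(1+\sigma)\le r\partial_r\log\beta_r\le2$,

$$-2\le r\partial_r\log s\le1+\sigma,\qquad s\le h(0,t)r^{1+\sigma},\qquad w\ge c\,s\,r^{-\sigma}\ \text{ on }[r/16,r]. \tag{4.1}$$

**Lemma 6.** There is $\epsilon=\epsilon(a,\sigma)\in(0,1)$ such that, for each $r$ and almost every $t$ with $s(r,t)\le\epsilon$,

$$s_t/s\ge cU(r)-Cr^{-\sigma}.$$

*Proof.* At a time of differentiability, let $x$ attain the minimum. Then $s_t/s=h_t(x)/h(x)$ and $h_x(x)=s\beta_r'(x)\le0$.

Put $f=w-sb_r\ge0$, so that $f/\sin$ vanishes at $x$. By (2.5), (2.6), Lemma 5 and $u\ge0$,

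$$h_t(x)\ge-Cr^{-\sigma}h(x)+\int\Big[h(x)(G_x-aG\cot x)+\frac K{\sin x}\Big]f(y)\,dy.$$

We claim that the bracket is at least $c\,h(x)\sin y/(r+y)^2$.

For $y>x$, (2.1) gives $G_x-aG\cot x\ge(1-a)G/\sin x\ge c\sin y/y^2$, which suffices.

For $y<x$, (2.1) gives $G_x-aG\cot x\ge-2|G_x|$. By (2.4) and $h(x)=s\beta_r(x)$,

$$\frac K{\sin x}\ge cx^{-1-\sigma}|G_x|+cx^{-3-\sigma}\sin y,\qquad h(x)\le C\epsilon\min\{x^{-1-\sigma},\,r^2x^{-3-\sigma}\}.$$

For small $\epsilon$ it follows that $K/\sin x\ge h(x)(2|G_x|+r^{-2}\sin y)$. This proves the claim.

Finally, $\int f\sin y\,(r+y)^{-2}dy\ge U(r)-Cr^{-\sigma}$. ∎

### 4.2. The corrected inverse moment

**Lemma 7.** Let $0\le\sigma<2$ and $w_0\ge Ab_\lambda$, and assume (H). There is a Lipschitz function $E$ with

$$E(0)\le CA^{-a}\lambda^\alpha,\qquad E\ge c\lambda^{-\gamma}\int_{I_\lambda}\rho,$$

$$\dot E\le-cU(\lambda)E-c\lambda^{-1-\gamma}\int_{I_\lambda}\rho u+C\int_Sx^{\alpha-\sigma-1}dx. \tag{4.2}$$

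Here $S=S(t)\subset(0,\lambda)$, and $w\ge cx^{-\sigma}$ on $[x/16,x]$ for every $x\in S$.

*Proof.* Let $\phi=x^{-\gamma}(1-x/\lambda)_+^2$, so that $-\phi'\ge\gamma\phi/x$.

If $\sigma=0$, take $E=\int\phi\rho$. Then $\dot E=a\int\rho u\phi'+aE$, and the assertions follow from (2.2) and (H) with $S=\emptyset$.

Now let $\sigma>0$. Let $\vartheta$ be the square of a smooth nonincreasing function equal to $1$ on $[0,2]$ and to $0$ on $[4,6]$. For $0<x\le\lambda$, set

$$P(x,t)=\min\Big\{6,\ \log_+\frac{\epsilon}{s(x,t)}\Big\},\qquad\psi=\vartheta(P)\phi,$$

and extend $\psi$ by zero. For a large constant $N$, define

$$E=\int_0^\lambda\big(\psi\rho+NPx^{\alpha-1}\big)\,dx.$$

Put $S=\{x<\lambda:P<6\}$ and $\mathcal T=\{0<P<6\}$. By (4.1), $|xP_x|\le3$, $P=6$ near $x=0$, and $S$ has the stated property. In particular,

$$\phi\rho\le Cx^{\alpha-1}\quad\text{on }S. \tag{4.3}$$

*Bounds on $E$.* By (4.1), $s(x,0)\ge A(x/\lambda)^{1+\sigma}$. So $P(x,0)=0$ for $x\ge\lambda A^{-1/(1+\sigma)}$. Since $a+\gamma<1$ and $\alpha\ge a(1+\sigma)$, the bound on $E(0)$ follows.

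By (H) and Lemma 6, $P$ remains zero on $[\lambda/4,\lambda]$. This gives the lower bound on $E$.

*The derivative.* Off $\mathcal T$ we have $P_t=P_x=0$ almost everywhere. By (2.7),

$$\dot E=\int_{\mathcal T}\big(\vartheta'\phi\rho+Nx^{\alpha-1}\big)P_t+a\int\rho u\phi\,\vartheta'P_x+a\int\vartheta\rho u\phi'+\mathcal D, \tag{4.4}$$

where $\mathcal D=a\int\psi w^{-a-1}\Lambda^\sigma w$.

For large $N$, (4.3) and Lemma 6 bound the first term by

$$-cN\int_{\mathcal T}U(x)x^{\alpha-1}dx+CN\int_Sx^{\alpha-\sigma-1}dx.$$

If $\vartheta'(P(x))\ne0$, then $[e^{-1/2}x,x]\subset\mathcal T$. By (4.3), Fubini's theorem and (2.2), the second term is therefore at most

$$C\int_{\mathcal T}\int_r^{2r}u(x)x^{\alpha-2}dx\,\frac{dr}r\le C\int_{\mathcal T}U(r)r^{\alpha-1}dr.$$

This is absorbed by fixing $N$ large. Integration by parts also gives

$$\int_0^\lambda Px^{\alpha-1}dx=-\frac1\alpha\int_0^\lambda P_xx^\alpha dx\le C\int_{\mathcal T}x^{\alpha-1}dx.$$

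The third term in (4.4) is at most $-a\gamma\int\psi\rho\,u/x$. By (2.2), these estimates yield the two negative terms in (4.2).

*The dissipation.* Symmetrize $\mathcal D$ using (2.3). Suppose $\tau=w(y)/w(x)<1$. Then we have the Picone-type inequality

$$\begin{aligned}(w(x)-w(y))\Big(\frac{\psi(x)}{w(x)^{1+a}}-\frac{\psi(y)}{w(y)^{1+a}}\Big)&\le\rho(x)(1-\tau)\Big(\psi(x)-\frac{\psi(y)}\tau\Big)\\&\le\rho(x)\big(\sqrt{\psi(x)}-\sqrt{\psi(y)}\big)_+^2.\end{aligned}$$

Since $|(\sqrt\psi)_x|\le Cx^{-1-\gamma/2}$, the right side is at most

$$C\,\mathbf 1_S(x)\,\rho(x)\,x^{-\gamma}\min\{1,|x-y|^2/x^2\}.$$

The upper bounds on $K$ and $K_0$ now give $\mathcal D\le C\int_S\rho x^{-\gamma-\sigma}\le C\int_Sx^{\alpha-\sigma-1}$. ∎

**Proof of Proposition 3.** For $\sigma\le1$ we have $\alpha-\sigma\ge a-\gamma>0$. So the last term in (4.2) is at most $C\lambda^{\alpha-\sigma}$. Put $\hat E=\lambda^{-\alpha}E$. By (3.1),

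$$\lambda^{\sigma-1}\int_{I_\lambda}w\ge c\hat E^{-1/a},\qquad\lambda^\sigma\frac{d\hat E}{dt}\le-c\hat E^{1-1/a}+C,\qquad\hat E(0)\le CA^{-a}.$$

Since $a<1$, for large $A$ we obtain $0<\hat E^{1/a}\le C/A-c\lambda^{-\sigma}t$. The left side of (H) therefore stays above $cA>L$, so (H) holds throughout $[0,T_*)$. Hence $T_*\le C\lambda^\sigma/A$. ∎

**Proof of Proposition 4 for $\sigma<2$.** Use Lemma 7 with $\lambda=1$. If $x\in S$, then $w\ge cx^{-\sigma}$ and $u\ge cx^{1-\sigma}$ on $[x/16,x/8]$. Hence $Z\ge cx^{1-\sigma}$, and

$$x^{\alpha-\sigma}=x^{\theta(1-\sigma)}x^{a-\gamma\sigma}\le CZ^\theta x^{a-\gamma\sigma}.$$

Since $a>\gamma\sigma$, the last term in (4.2) is at most $CZ^\theta$. ∎

## 5. The case σ = 2

Lemma 6 relies on the jump kernel $K$. For $\sigma=2$ we replace it by an integral estimate in the region where the cumulative mass is small.

Assume $w_0\ge A\sin x$ and (H) with $\lambda=1$, so that $B\ge cL$. Put

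$$m(x,t)=\int_0^xw\sin y\,dy,\qquad\mathcal P=\partial_t+au\partial_x-\partial_x^2-2\cot x\,\partial_x.$$

By (2.6) and (2.8),

$$\mathcal Ph=(u_x-au\cot x-1)h,\qquad\mathcal Pm=Q-4w\cos x-m, \tag{5.1}$$

where $Q(x)=\int_0^xw\,[(1+a)u_y\sin y+au\cos y]\,dy$. The right side of (2.9) vanishes for $\eta=\sin$. So (2.1) and (2.2) give

$$Q(x)\ge c\int_0^ruw\ge c\,\frac{m(r)^2}{r^2}+cB\,m(r)\qquad(0<r\le x\le1). \tag{5.2}$$

Let $\mu=\mu(a)\in(0,1)$ be a small constant, fixed in Lemma 8. Define $Y(t)<X(t)$ by $m(Y)=\mu/2$ and $m(X)=\mu$. By (H) these exist, and $X<3/4$. Set

$$V=\int_X^\pi\frac{w\sin y}{y^2}\,dy\ge cB,\qquad\Omega=V+\min_{0<x\le X}\big(x^{-2}+Q(x)\big).$$

The function $\Omega$ is continuous in $t$. For all $\delta>0$ and $R\ge1$,

$$U(\delta)\le2R^{-2}\delta^{-2}+CR^4\Omega. \tag{5.3}$$

Indeed, the region $y>X$ contributes at most $V$. Let $x$ attain the minimum defining $\Omega$. If $x\le R\delta$, the region $y<X$ contributes at most $\delta^{-2}\le R^2\Omega$. Otherwise it contributes at most

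$$\frac{m(R\delta)}{\delta^2}+\frac1{R^2\delta^2}\le\frac2{R^2\delta^2}+\frac{R^2m(R\delta)^2}{\delta^2},$$

and (5.2) applies.

### 5.1. A lower bound where the mass is small

Define

$$p=\frac5{1-a},\qquad\xi=(\mu-m)_+,\qquad g=(\xi^2/h)^{p/2},\qquad f=g\sin x,$$

$$J=\int f^2dx,\qquad\ell=J^{1/(3p+3)}.$$

**Lemma 8.** If $\mu$ is small, then

$$Y\le C\ell,\qquad\ell(0)\le CA^{-1/3},\qquad\dot\ell/\ell\le-c\,\Omega+C\ell^{-2}.$$

*Proof.* The function $g$ is convex and $C^2$ in $(m,h)$, so $\mathcal Pg\le g_m\mathcal Pm+g_h\mathcal Ph$. Multiply by $g\sin^2x$, use (5.1), and integrate:

$$\frac12\dot J+\int f_x^2\le\int_0^X f^2\Big[C-\frac{p-a}2u_x+\frac{a(p+2)}2u\cot x+\frac p\xi(4w+\mu-Q)\Big]dx. \tag{5.4}$$

*Velocity terms.* Write $u=u^{\rm in}+u^{\rm out}$, where the two parts are generated by $w$ on $(0,X)$ and on $(X,\pi)$.

On $(0,X)$, (2.1) gives $u^{\rm out}_x\ge u^{\rm out}/\sin x\ge\frac2\pi V$. Since $p-a-a(p+2)=5-3a\ge2$, the outer velocity contributes at most $-\frac2\pi VJ$.

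For $y<X$ we have $\|G(\cdot,y)f\|_2\le Cy\|f_x\|_2$. To see this, use $G\le Cy/x$ and Hardy's inequality on $x>2y$. On $x<2y$, use $|f|\le\sqrt{2y}\|f_x\|_2$ and $\|G(\cdot,y)\|_{L^2(0,2y)}\le C\sqrt y$.

Consequently $\|u^{\rm in}f\|_2\le C\mu\|f_x\|_2$. After integration by parts and Hardy's inequality, the inner velocity contributes at most $C\mu\|f_x\|_2^2$, with $C$ independent of $\mu$. Fix $\mu$ so that $C\mu\le1/2$.

*The term $w/\xi$.* On $(0,X)$ we have $(1/\xi)_x=g^{-2/p}\sin^2x$. Jensen's inequality for the measure $\sin^2y\,dy$ on $(0,x)$ gives $1/\xi\ge cx^{3+3/p}J^{-1/p}$. Thus

$$\xi(x)\le C\min\{1,(\ell/x)^{3+3/p}\}.$$

Taking $x=Y$ proves $Y\le C\ell$. By Hölder's inequality,

$$\int_0^X\frac{f^2w}\xi=\int g^{2-2/p}\,\xi\sin^3x\le J^{1-1/p}\Big(\int\xi^px^{p+2}\Big)^{1/p}\le CJ^{1-1/p}\ell^{1+3/p}=\frac{CJ}{\ell^{2}}.$$

*The remaining terms.* For $x\le Y$ we have $\xi\ge\mu/2$. For $Y<x<X$, (5.2) gives $Q\ge cB\mu\ge2\mu$. In both cases $p(\mu-Q)/\xi\le2p-Q$. The constant terms are absorbed by $V\ge cL$. With Hardy's inequality, (5.4) becomes

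$$\dot J\le-c\int f^2(x^{-2}+Q+V)+CJ\ell^{-2}\le(-c\,\Omega+C\ell^{-2})J.$$

At $t=0$ we have $h\ge A$ and $X^3\le C/A$, so $J(0)\le CA^{-p-1}$. ∎

### 5.2. A cutoff scale inside this region

**Lemma 9.** There is a constant $\Gamma_1$ with the following property. If $\delta(0)>0$ is small enough, depending on $w_0$, then the solution of

$$\dot\delta/\delta=\tfrac18\delta^{-2}-\Gamma_1\Omega \tag{5.5}$$

satisfies $0<\delta\le\frac14$ and $\delta\le2Y$ on $[0,T]$.

*Proof.* Equation (5.5) is linear in $\delta^2$. Since $\Omega\ge cL$, we have $0<\delta\le1/4$. Given $\Gamma\ge1$, (5.3) with $R^2=16\Gamma$ lets us choose $\Gamma_1$ so that

$$\dot\delta/\delta\le\tfrac14\delta^{-2}-\Gamma U(\delta). \tag{5.6}$$

Put

$$\zeta_r=(1-x^2/r^2)_+,\qquad n(r,t)=\int w\zeta_r^2\,dx,\qquad W(z)=\int_0^zw,\qquad D=r\partial_r.$$

We show that, for a small constant $\mu_1\le\mu/2$ and then a large $\Gamma$,

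$$n(r,t)<\mu_1r^{3/4}\delta^{-7/4}\qquad(0<r\le\delta). \tag{5.7}$$

This suffices, because it gives $m(\delta/2)\le\delta\,n(\delta,t)<\mu/2$. In this proof, $C$ is independent of $\mu_1$ and $\Gamma$.

Since $n=O(r^2)$, (5.7) holds initially and cannot first fail as $r\to0$. Suppose it first fails at some $r\in(0,\delta]$, and write $n=n(r,t)$. At that time,

$$W(z)\le2n(2z,t)\le Cn\,(z/r)^{3/4}\qquad(z\le\delta/2). \tag{5.8}$$

Because $u\ge0$, $\zeta_r$ is nonincreasing in $x$, and $w_x(0)\ge0$,

$$n_t\le(1+a)\int wu_x\zeta_r^2+\int w\,(\zeta_r^2)_{xx}.$$

Symmetrize the first integral. For $x<y$ its kernel satisfies

$$\frac{\zeta_r(x)^2\sin y-\zeta_r(y)^2\sin x}{\cos x-\cos y}\le C\zeta_r(x)\frac{\sin y}{(r+y)^2}+\frac Cy\mathbf 1_{y<r/2}.$$

This is immediate for $y>2r$. For $y\le2r$, use $\cos x-\cos y\asymp y^2-x^2$ and $\zeta_r(x)^2-\zeta_r(y)^2\le2\zeta_r(x)(y^2-x^2)/r^2$.

By (5.8), $\int_0^{r/2}wW/y\,dy\le Cn^2/r$. Direct differentiation gives $Dn\ge0$ and

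$$\int w\zeta_r=n+\tfrac14Dn,\qquad r^2\!\int w\,(\zeta_r^2)_{xx}=(D^2+3D-4)n\le8W(r).$$

Therefore

$$n_t\le CU(r)(n+Dn)+Cn^2/r+r^{-2}(D^2+3D-4)n. \tag{5.9}$$

*Case $r<\delta$.* At the contact point, $Dn=\frac34n$ and $D^2n\le\frac9{16}n$. So the last term of (5.9) is at most $-n/r^2$. By (5.8), $U(r)\le CU(\delta)+Cn/r$. Also $n/r\le\mu_1r^{-2}$. For small $\mu_1$ we obtain

$$n_t/n\le-\tfrac12\delta^{-2}+CU(\delta).$$

But first contact and (5.6) require $n_t/n\ge-\frac7{16}\delta^{-2}+\frac74\Gamma U(\delta)$. This is impossible for large $\Gamma$.

*Case $r=\delta$.* Now $\delta n=\mu_1$. For $0<\tau\le1/2$, (5.8) gives

$$n\le W(\delta)\le C\tau^{3/4}n+C\tau^{-1}\delta U(\delta).$$

Fixing $\tau$ small yields $n\le W(\delta)\le C\delta U(\delta)$. In particular $\delta^{-2}\le C\mu_1^{-1}U(\delta)$. By (5.9), $n_t\le C\mu_1^{-1}U(\delta)(n+Dn)$. Hence, by (5.6),

$$\frac d{dt}\big[\delta\,n(\delta,t)\big]=\dot\delta\,(n+Dn)+\delta n_t\le\delta\,(n+Dn)\,(C\mu_1^{-1}-\Gamma)\,U(\delta).$$

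This is negative for large $\Gamma$, which again contradicts first contact. ∎

### 5.3. Proof of Proposition 4 for σ = 2

We require in addition that $\gamma\le a\mu/4$. The choice of $\mu$ did not depend on $\gamma$.

Let $\vartheta$ be the square of a smooth nondecreasing function equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. Put

$$v=\cos\tfrac x2,\qquad\Psi=\vartheta(x/\delta)\,x^{-\gamma},\qquad M=\int\Psi v^{2+a}\rho\,dx.$$

*Dissipation.* Write $w=v\tilde w$, so that $w_{xx}=v^{-1}(v^2\tilde w_x)_x-w/4$. The function $\tilde w$ is smooth and positive on $(0,\pi]$. With $\tau=\tilde w_x/\tilde w$, integration by parts shows that the dissipative contribution to $\dot M$ is

$$\frac a4M+a\int v^{2+a}\rho\,\big[\Psi_x\tau-(1+a)\Psi\tau^2\big]\le M+\frac14\int v^{2+a}\rho\,\frac{\Psi_x^2}\Psi.$$

*Transport.* We have $-\partial_x\log(x^{-\gamma}v^{2+a})\ge\gamma/\sin x$. Apart from the term containing $\vartheta'$, transport thus contributes at most

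$$-a\gamma\int\Psi v^{2+a}\rho\,\frac u{\sin x}.$$

For $x\ge Y$ we have $\Psi_x^2/\Psi=\gamma^2\Psi/x^2$, while (2.1) gives $u/\sin x\ge\mu/(\pi x^2)$. So one third of the transport term absorbs the dissipative integral over $x\ge Y$. The term $M$ is absorbed because $B\ge cL$. We conclude that

$$\dot M\le-cBM-c\int_I\rho u+C\int_{\delta/4}^Y\rho\,x^{-\gamma-2}+C\int_{\delta/4}^{\delta/2}\rho\,x^{-\gamma}\Big(\frac{|\dot\delta|}\delta+\frac ux\Big). \tag{5.10}$$

*The errors.* On $(0,Y)$ we have $\xi\ge\mu/2$, so $\int_0^Yh^{-p}x^2\le C\ell^{3p+3}$. Let $\kappa=1-a-\gamma-3a/p\in(0,1)$. Hölder's inequality gives

$$r^{1-\gamma}\Big(\frac1r\int_{[r,2r]\cap(0,Y)}\rho^2\Big)^{1/2}\le C\ell^{\alpha-\kappa}r^\kappa.$$

Sum over dyadic $r\ge\delta/4$, and use (2.2), (5.3) and (5.5). The last two terms of (5.10) are then at most

$$C\ell^{\alpha-\kappa}\delta^\kappa(\delta^{-2}+\Omega). \tag{5.11}$$

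*The correction.* Define

$$E=M+\Pi,\qquad\Pi=N_2\ell^\alpha-N_1\ell^{\alpha-\kappa}\delta^\kappa.$$

Since $\delta\le2Y\le C\ell$, for $N_2\gg N_1$ we have $\Pi\asymp\ell\,\partial_\ell\Pi\asymp N_2\ell^\alpha$. By Lemma 8 and (5.5),

$$\dot\Pi\le N_2\ell^\alpha(-c\,\Omega+C\ell^{-2})-\kappa N_1\ell^{\alpha-\kappa}\delta^\kappa\big(\tfrac18\delta^{-2}-\Gamma_1\Omega\big).$$

Choose $N_1$ to absorb the $\delta^{-2}$ term in (5.11). Then choose $N_2$ to absorb all positive terms containing $\Omega$. Since $\Omega\ge cB$,

$$\dot E\le-cBE-c\int_I\rho u+C\ell^{\alpha-2}.$$

Fix $\ell_0\in(0,1)$ such that $\ell\le\ell_0$ implies $Y\le1/8$.

- If $\ell>\ell_0$, the last term is absorbed by the first, because $BE\ge cL\ell^\alpha$.
- If $\ell\le\ell_0$, then (5.2) gives $Z\ge c/Y\ge c/\ell$. Hence $\ell^{\alpha-2}=\ell^{a-2\gamma}\ell^{-\theta}\le CZ^\theta$.

Finally, $E\ge M\ge c\int_I\rho$. Also $E(0)\le CA^{-a}+CA^{-\alpha/3}\le CA^{-a}$, since $\alpha\ge3a$. ∎

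## 6. Proof of Theorem 1 for 1 < σ ≤ 2

It remains to absorb the term $Z^\theta$ in Proposition 4. Assume (H) with $\lambda=1$.

Let $\eta$ be a smooth, odd, nondecreasing function on $\mathbb R$, equal to $y$ for $|y|\le1/8$ and constant for $y\ge1/5$. Put

$$\tilde m(x,t)=1+\int_0^x\eta w\,dy.$$

On $I$ we have $1\le\tilde m\le CB$.

**Localizing the dissipation.** For $\sigma=2$, let $\mathcal A=\partial_x^2$. For $\sigma<2$, let $z_0=1/100$ and

$$\mathcal Af(x)=\int_0^{z_0}\Delta_zf(x)\,\big(k(z)-k(z_0)\big)\,dz,\qquad\Delta_zf(x)=f(x+z)+f(x-z)-2f(x).$$

The remaining kernel $\min\{k,k(z_0)\}$ is bounded, even and nonincreasing on $(0,\pi)$. Its convolution with $w$ is therefore nonnegative on $(0,\pi)$. In both cases,

$$-\Lambda^\sigma w\ge\mathcal Aw-Cw\quad\text{on }(0,\pi). \tag{6.1}$$

For $x\in I$ we also have

$$\int_0^x\eta\,\mathcal Aw=\mathcal A\tilde m(x)+\int_0^xw\,\mathcal A\eta\ge\mathcal A\tilde m(x)-C\tilde m(x). \tag{6.2}$$

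The inequality holds because $\mathcal A\eta$ is bounded and vanishes near $0$. For $\sigma=2$ the identity is integration by parts. For $\sigma<2$, set $j(y)=\eta(y)w(y+z)-w(y)\eta(y+z)$. Then

$$\int_0^x(\eta\Delta_zw-w\Delta_z\eta)=\int_{x-z}^xj-\int_{-z}^0j.$$

The last integral vanishes because $j(-z-y)=-j(y)$. The preceding one equals $\Delta_z\tilde m(x)$, because $\eta$ is constant near $x$.

**Growth of the mass.** On $[0,1]$, $\eta(y)/\sin y$ is a Lipschitz function of $\cos y$. So for $x\in I$ the right side of (2.9) is at least $-C(\int_0^xw\sin y)^2\ge-CB\tilde m$. Also $\int_0^x\eta'uw\ge Z^2$. By (2.8), (6.1) and (6.2),

$$\tilde m_t+au\tilde m_x\ge\mathcal A\tilde m+aZ^2-CB\tilde m\quad\text{on }I. \tag{6.3}$$

**A second functional.** The function $\Phi=w^{-a}\tilde m^{-\gamma}$ is jointly convex in $(w,\tilde m)$ and decreasing in each variable. Convexity gives $\Phi_w\mathcal Aw+\Phi_{\tilde m}\mathcal A\tilde m\le\mathcal A\Phi$. By (6.1) and (6.3),

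$$\Phi_t+a(u\Phi)_x\le\mathcal A\Phi+\Big(CB-\frac{a\gamma Z^2}{\tilde m}\Big)\Phi\quad\text{on }I.$$

Take a nonnegative $\chi\in C_c^\infty(0.3,0.7)$ equal to $1$ on $[0.4,0.6]$, and set $E_2=\int\chi\Phi\,dx$. The function $\mathcal A\chi$ is bounded and supported in $I$. On $I$ we have $\Phi\le\rho$ and $u\ge cB\ge c$. Jensen's inequality gives $\int\chi\rho\ge cB^{-a}$. Hence

$$\dot E_2\le C\int_I\rho u-cZ^2B^{-1-\gamma-a}=C\int_I\rho u-cZ^2B^{\theta-2}.$$

**Conclusion.** Let $\mathcal E=E+\varepsilon E_2$, where $\varepsilon>0$ is a small constant. Then $\mathcal E\asymp E$. Proposition 4 and Young's inequality give

$$\dot{\mathcal E}\le-cB\mathcal E-cZ^2B^{\theta-2}+CZ^\theta\le-cB\mathcal E+CB^\theta.$$

By (3.1), $\mathcal E\ge cB^{-a}$. Thus $B^\theta\le CB^{-\gamma}\cdot B\mathcal E$, and this is absorbed when $L$ is large. Therefore

$$\dot{\mathcal E}\le-cB\mathcal E\le-c\,\mathcal E^{1-1/a},\qquad\text{so}\qquad0<\mathcal E(t)^{1/a}\le C/A-ct.$$

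By (3.1) again, $\int_Iw\ge c\,\mathcal E^{-1/a}\ge cA>L$. So (H) holds throughout $[0,T_*)$, and the last display forces $T_*\le C/A$. Undoing the normalization $\nu=1$ completes the proof of Theorem 1. ∎

## References

1. D. A. Silantyev, P. M. Lushnikov, M. Siegel, D. M. Ambrose, *Exact periodic solutions of the generalized Constantin–Lax–Majda equation with dissipation*, arXiv:2411.01891.
2. D. M. Ambrose, P. M. Lushnikov, M. Siegel, D. A. Silantyev, *Global existence and singularity formation for the generalized Constantin–Lax–Majda equation with dissipation: the real line vs. periodic domains*, Nonlinearity 37 (2024); arXiv:2207.07548.
3. T. Sakajo, *Blow-up solutions of the Constantin–Lax–Majda equation with a generalized viscosity term*, J. Math. Sci. Univ. Tokyo 10 (2003), 187–207.
4. S. Schochet, *Explicit solutions of the viscous model vorticity equation*, Comm. Pure Appl. Math. 39 (1986), 531–537.
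5. J. Chen, *Singularity formation and global well-posedness for the generalized Constantin–Lax–Majda equation with dissipation*, Nonlinearity 33 (2020), 2502–2532.
6. T. Y. Hou, X. Qin, P. Song, *The periodic generalized Constantin–Lax–Majda equation II: global regularity and singularity formation*, arXiv:2611.36523.
7. D. Huang, X. Li, *Asymptotically self-similar finite-time blowups of the generalized Constantin–Lax–Majda model and the 1D Hou–Luo model*, arXiv:2611.37084.
8. P. M. Lushnikov, M. Siegel, D. A. Silantyev, D. M. Ambrose, *First- and second-order phase transitions in the collapsing dynamics of the generalized Constantin–Lax–Majda equation with viscous dissipation*, arXiv:2612.00672.
9. H. Okamoto, T. Sakajo, M. Wunsch, *On a generalization of the Constantin–Lax–Majda equation*, Nonlinearity 21 (2008), 2447–2461.
10. P. Constantin, P. D. Lax, A. Majda, *A simple one-dimensional model for the three-dimensional vorticity equation*, Comm. Pure Appl. Math. 38 (1985), 715–724.
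11. A. Kiselev, F. Nazarov, A. Volberg, *Global well-posedness for the critical 2D dissipative quasi-geostrophic equation*, Invent. Math. 167 (2007), 445–453.
12. A. Córdoba, D. Córdoba, *A maximum principle applied to quasi-geostrophic equations*, Comm. Math. Phys. 249 (2004), 511–528.
13. W. Jäger, S. Luckhaus, *On explosions of solutions to a system of partial differential equations modelling chemotaxis*, Trans. Amer. Math. Soc. 329 (1992), 819–824.
14. D. Li, J. Rodrigo, *Blow-up of solutions for a 1D transport equation with nonlocal velocity and supercritical dissipation*, Adv. Math. 217 (2008), 2563–2568.
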